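\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Hdim}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[Upper gradients from $\lip$]{An elementary proof of the Wildrick--Z\"urcher theorem on $\lip$ and upper gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wildrick and Z\"urcher showed that a continuous mapping on a complete $Q$-regular space with a Poincar\'e inequality has an upper gradient in $L^{Q,1}$, provided that its lower local Lipschitz constant lies in $L^{Q,1}$ and is finite off a small set. We give a short proof that reduces the statement to real-valued Lipschitz functions by taking a maximum of finitely many cones. It needs no modulus estimates, weak upper gradients, vector-valued Poincar\'e inequalities or interpolation, and it does not assume the Keith--Zhong theorem.
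\end{abstract}

\maketitle

\section{Introduction}

The theorems of Rademacher and Stepanov derive differentiability from a bound on the oscillation of a function at all small scales. Much less information is carried by the \emph{lower local Lipschitz constant}
\[
\lip f(x)=\liminf_{r\to0}\ \sup_{y\in B(x,r)}\frac{d_Y(f(x),f(y))}{r}
\]
of a mapping $f\colon X\to Y$. It controls $f$ only along a sequence of scales, and the sequence changes from point to point. Balogh and Cs\"ornyei \cite{BC} nevertheless found that a continuous function on $\reals^n$ is in $W^{1,p}_{\mathrm{loc}}$ if $\lip f$ is in $L^p_{\mathrm{loc}}$ and is finite off a set of $\sigma$-finite $(n-1)$-dimensional measure. Z\"urcher \cite{Z} carried this to metric spaces. Wildrick and Z\"urcher \cite{WZ} then obtained the following version on the Lorentz scale, which leads to a sharp criterion for differentiability almost everywhere. The terminology is recalled in Section~\ref{notation}.

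\begin{theorem}[Wildrick--Z\"urcher]\label{main}
Suppose that $1\le q\le Q$, and that $(X,d,\mu)$ is complete, is Ahlfors $Q$-regular, and supports a $q$-Poincar\'e inequality. Let $f$ be a continuous mapping from $X$ into a metric space $Y$, with $\lip f\in L^{Q,1}(X)$. Assume that the set $E=\{\lip f=\infty\}$
\begin{itemize}
\item has $\sigma$-finite $\Hdim^{Q-1}$-measure, if $q=1$;
\item has Hausdorff dimension at most $Q-q$, if $q>1$.
\end{itemize}
Then some upper gradient of $f$ belongs to $L^{Q,1}(X)$.
\end{theorem}

The proof in \cite{WZ} assembles several substantial results. The theorem of Keith and Zhong \cite{KZ} lowers the exponent in the Poincar\'e inequality. An extension of \cite[Lemma~3.9]{Z} to metric targets shows that $\lip f$ is a weak upper gradient. The Poincar\'e inequality for Banach space-valued mappings \cite{HKST} then bounds the increments of $f$ by a maximal function, whose norm is estimated by interpolation. Later work on related criteria includes that of Williams \cite{Williams}, Lahti \cite{Lahti}, and Lahti and Li \cite{LL}, who also argue along almost every path in the sense of modulus.

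Our purpose is to prove Theorem~\ref{main} without these results. Beyond basic measure theory, we use only the weak type inequality for the maximal function, Lebesgue's differentiation theorem, and McShane's extension of Lipschitz functions.

The main observation is that the Poincar\'e inequality need never be applied to $f$. Given $x$ and $y$, a maximum of finitely many cones provides a real-valued Lipschitz function $v$ such that $v(x)-v(y)$ is nearly $d_Y(f(x),f(y))$. Its slope is at most $6\lip f$ plus a small error, and the error does not depend on $x$ and $y$. Since we take a maximum rather than a sum, the balls carrying the cones may have unrelated sizes and may overlap arbitrarily. This one construction handles the varying scales, the set $E$, and the target $Y$. It also leaves us needing a lower exponent only in a pointwise inequality for Lipschitz functions. There the best constant is finite from the outset, and a short absorption argument bounds it.

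Several ingredients are borrowed. Weighting the balls of a cover by oscillation over radius is a familiar device; see \cite{BKR} and \cite{Lahti}, where it is also combined with semicontinuous majorants. Our cones are in the spirit of the Lipschitz envelopes in Mal\'y's proof of Stepanov's theorem \cite{Maly}. The absorption argument combines two known ideas. The first is to average Lipschitz extensions from many level sets, which is due to Keith and Zhong \cite{KZ}; we use it in the form given by Kinnunen, Lehrb\"ack, V\"ah\"akangas, and Zhong \cite{KLVZ}. The second is to absorb an optimal constant in a pointwise estimate with the help of Lemma~\ref{local weak}, as Eriksson-Bique \cite{EB} does for integrals over paths. The final passage from a pointwise inequality to an upper gradient goes back to Shanmugalingam \cite{Sh}, and is used in \cite{WZ} as well.

Section~\ref{notation} fixes notation. The cones are constructed in Section~\ref{cone section}, the pointwise inequality is proved in Section~\ref{pointwise section}, and the two are combined in Section~\ref{proof section}.

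\section{Notation and basic definitions}\label{notation}

Throughout, $X$, $Y$, $f$, $E$, $q$, and $Q$ are as in Theorem~\ref{main}. The letter $C$ stands for constants that depend only on the \emph{data}, meaning $q$, $Q$, and the constants in the regularity and Poincar\'e conditions.

\subsection{Metric measure spaces}
Balls are open, and $\lambda B(x,r)=B(x,\lambda r)$. The measure $\mu$ is Borel regular, and \emph{Ahlfors $Q$-regularity} means that $r^Q/C\le\mu(B(x,r))\le Cr^Q$ for $0<r<2\diam X$. Thus $\mu$ is doubling, and each Borel set $A$ lies in open sets $U$ with $\mu(U\setminus A)$ arbitrarily small. As $X$ is complete, its closed bounded subsets are compact.

For $1\le p\le q$ and measurable $g\ge0$, put
\[
M_pg(x)=\sup_{B\ni x}\left(\fint_B g^p\,d\mu\right)^{1/p},
\]
the supremum being over all balls containing $x$. The operator $M_p$ is subadditive, and $M_pg$ is lower semicontinuous. Lebesgue's differentiation theorem and the weak type inequality \cite[Theorems~1.8 and~2.2]{Heinonen}, applied to $g^p$, show that $g\le M_pg$ almost everywhere and that
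\begin{equation}\label{weak}
\mu(\{M_pg>t\})\le Ct^{-p}\int_X g^p\,d\mu\qquad(t>0).
\end{equation}
Here $C$ does not depend on $p$.

\subsection{Upper gradients and Poincar\'e inequalities}
A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $f$ if $d_Y(f(x),f(y))\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable path from $x$ to $y$. Note that $\lip f$ is Borel: the supremum in its definition is lower semicontinuous in $x$ and left continuous in $r$, so that rational radii suffice.

We patch upper gradients together by the following standard fact.

\begin{lemma}\label{patch}
Let $v,v_1,\dots,v_N\colon X\to\reals$ be Lipschitz, let $g_i$ be a bounded upper gradient of $v_i$, and let $g\ge0$ be Borel. If for each $z\in X$ there is an $i$ with $v(z)=v_i(z)$ and $g_i(z)\le g(z)$, then $g$ is an upper gradient of $v$.
\end{lemma}

\begin{proof}
Let $\gamma$ be parameterized by arc length. Differentiating the upper gradient inequality for subpaths gives $|(v_i\circ\gamma)'|\le g_i\circ\gamma$ almost everywhere. Two Lipschitz functions on an interval have the same derivative almost everywhere on the set where they agree. Hence $|(v\circ\gamma)'|\le g\circ\gamma$ almost everywhere, and we integrate.
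\end{proof}

We need the \emph{$q$-Poincar\'e inequality} only for Lipschitz functions $v\colon X\to\reals$ with bounded upper gradients $g$. It states that, for a fixed $\sigma\ge1$ and each ball $B$ of radius $r$,
\[
\fint_B|v-v_B|\,d\mu\le Cr\left(\fint_{\sigma B}g^q\,d\mu\right)^{1/q},\qquad\text{where } v_B=\fint_Bv\,d\mu.
\]
The usual telescoping argument \cite{HK} turns this into
\begin{equation}\label{telescope}
|v(x)-v(y)|\le C\,d(x,y)\max\{M_qg(x),M_qg(y)\}\qquad(x,y\in X).
\end{equation}
Indeed, let $r=d(x,y)>0$ and $z\in\{x,y\}$, and set $B_0=B(x,2r)$ and $B_j=B(z,2^{1-j}r)$ for $j\ge1$. These balls are nested and contain $z$, so $|v_{B_{j+1}}-v_{B_j}|\le C2^{-j}rM_qg(z)$ by doubling. Summing gives $|v(z)-v_{B_0}|\le CrM_qg(z)$.

\subsection{Lorentz spaces}
A measurable function $g\ge0$ lies in $L^{Q,1}(X)$ if
\[
\|g\|_{Q,1}=Q\int_0^\infty\mu(\{g>t\})^{1/Q}\,dt
\]
is finite. By Fubini's theorem this equals $\int_0^\infty t^{1/Q-1}g^*(t)\,dt$, where $g^*$ is the nonincreasing rearrangement. It is comparable to $\sum_{j\in\mathbb{Z}}2^j\mu(\{g>2^j\})^{1/Q}$, and $L^{1,1}=L^1$.

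\section{Approximation by cones}\label{cone section}

In this section we fix $0<\ep\le1$ and an exponent $1\le p\le q$ for which $E$ has $\sigma$-finite $\Hdim^{Q-p}$-measure. The Poincar\'e inequality plays no role here.

\begin{lemma}\label{cover}
There are a Borel function $h\colon X\to[0,\infty]$ with $\int_Xh^p\,d\mu\le\ep$ and a cover of $X$ by balls $B$, of radii $r=r(B)\le\ep$, such that $\diam f(3B)\le\ep$ and
\begin{equation}\label{good ball}
\frac{\diam f(3B)}{r}\le 6\lip f+h+\ep\quad\text{at every point of }2B.
\end{equation}
\end{lemma}

\begin{proof}
The sets $A_j=\{(j-1)\ep\le6\lip f<j\ep\}$, $j\ge1$, partition $X\setminus E$. Choose open sets $U_j\supseteq A_j$ so close to $A_j$ in measure that $h_0=\sup_j j\ep\chi_{U_j\setminus A_j}$ satisfies $\int h_0^p\,d\mu\le\ep/2$. Then $j\ep\le6\lip f+h_0+\ep$ on $U_j$. By the definition of $\lip f$, each point of $A_j$ is the center of arbitrarily small balls $B$ with $\diam f(3B)\le j\ep r$. We take one so small that $2B\subseteq U_j$ and that $r$ and $j\ep r$ are at most $\ep$.

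Next, write $E=\bigcup_{m\ge1}E_m$, where each $E_m$ is bounded and has finite $\Hdim^{Q-p}$-measure. Fix $m$. There is a number $a<\infty$ such that, for every $\delta>0$, the set $E_m$ is covered by countably many balls $B_i$ centered in $E_m$, with radii $r_i\le\delta$ and $\sum_i r_i^{Q-p}\le a$. Put
\[
h_m=\sup_i\frac{\diam f(3B_i)}{r_i}\chi_{2B_i}\qquad\text{and}\qquad\omega=\sup_i\diam f(3B_i).
\]
Then $\int h_m^p\,d\mu\le\omega^p\sum_i r_i^{-p}\mu(2B_i)\le Ca\omega^p$. Since $f$ is uniformly continuous on bounded sets, $\omega\to0$ as $\delta\to0$. We choose $\delta\le\ep$ so that $\omega\le\ep$ and $\int h_m^p\,d\mu\le2^{-m-1}\ep$.

The balls chosen above and the function $h=\sup_{m\ge0}h_m$ have the required properties.
\end{proof}

\begin{proposition}\label{cones}
Let $h$ be as in Lemma~\ref{cover}. For all $x,y\in X$ there is a Lipschitz function $v\colon X\to\reals$, with a bounded upper gradient $g\le6\lip f+h+7\ep$, such that
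\[
d_Y(f(x),f(y))\le v(x)-v(y)+14\ep.
\]
\end{proposition}

\begin{proof}
Let $T=d_Y(f(x),f(y))$ and
\[
u(z)=\max\{0,\ T-d_Y(f(x),f(z))-\ep\,d(x,z)\}.
\]
Then $u(x)=T$, $u(y)=0$, and $u$ has compact support. Cover the support by finitely many balls $B_i=B(x_i,r_i)$, $1\le i\le N$, from Lemma~\ref{cover}, and set $L_i=r_i^{-1}\diam f(3B_i)+6\ep$. Then $\diam u(3B_i)\le L_ir_i\le7\ep$. Hence the cone
\[
c_i(z)=\sup_{3B_i}u+L_i\bigl(r_i-d(z,x_i)\bigr)
\]
satisfies
\begin{equation}\label{cone bounds}
c_i>u\ \text{ on }B_i,\qquad c_i\le u+L_i\bigl(2r_i-d(\cdot,x_i)\bigr)\ \text{ on }3B_i.
\end{equation}
Take Lipschitz functions $\eta_i\colon X\to[0,1]$ equal to $1$ on $2B_i$ and to $0$ off $3B_i$, and define the Lipschitz function
\[
v=\max\{0,\eta_1c_1,\dots,\eta_Nc_N\}.
\]

By \eqref{cone bounds}, $v>u$ on $\bigcup_iB_i$, and $u$ vanishes elsewhere. So at each point $z$, either $v(z)=u(z)=0$ or $v(z)>u(z)$. Moreover, \eqref{cone bounds} and $u\ge0$ give $\eta_ic_i\le u$ off $2B_i$. Thus, if $v(z)>u(z)$, there is an $i$ with
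\[
z\in2B_i\quad\text{and}\quad v(z)=c_i(z)\le u(z)+14\ep.
\]
It follows that $u\le v\le u+14\ep$, and so $v(x)-v(y)\ge T-14\ep$. Since $c_i$ is $L_i$-Lipschitz, Lemma~\ref{patch}, applied to $0,c_1,\dots,c_N$, shows that $g=\max_iL_i\chi_{2B_i}$ is an upper gradient of $v$. The bound on $g$ follows from \eqref{good ball}.
\end{proof}

\section{A pointwise inequality for Lipschitz functions}\label{pointwise section}

We now lower the exponent in \eqref{telescope} when $q>1$. This could be deduced from \cite{KZ}, but the direct argument is short. It uses a local form of \eqref{weak}, called the max-max estimate in \cite{EB}.

\begin{lemma}\label{local weak}
Let $1\le p\le q$, and suppose that $M_pg(x)\le1$. Then for each ball $B\ni x$ and each $t>0$,
\[
\mu(B\cap\{M_pg>t\})\le Ct^{-p}\mu(B).
\]
\end{lemma}

\begin{proof}
Fix $D$ so that $\mu(3B')\le D\mu(B')$ for all balls $B'$. We may assume that $t^p\ge D$, as the claim is otherwise trivial. If $B'$ meets $B$, then $B'\subseteq3B$ or $B\subseteq3B'$. In the second case $x\in3B'$, and so $\fint_{B'}g^p\,d\mu\le D\le t^p$. Hence $B\cap\{M_pg>t\}\subseteq\{M_p(g\chi_{3B})>t\}$. Now apply \eqref{weak}, noting that $\int_{3B}g^p\,d\mu\le D\mu(B)$.
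\end{proof}

\begin{proposition}\label{pointwise}
There are $p\in[1,q]$ and $K\ge1$, depending only on the data and with $p<q$ if $q>1$, such that each Lipschitz function $v\colon X\to\reals$ with a bounded upper gradient $g$ satisfies
\begin{equation}\label{lower exponent}
|v(x)-v(y)|\le K\,d(x,y)\max\{M_pg(x),M_pg(y)\}\qquad(x,y\in X).
\end{equation}
\end{proposition}

\begin{proof}
For $q=1$ this is \eqref{telescope}. Let $q>1$, and put $p=q-1/k$, where the integer $k\ge1/(q-1)$ will be chosen at the end. The constants $C$ below do not depend on $k$. By adding a small constant to $g$, we may assume that $\inf g>0$. As $v$ is Lipschitz, there is then a least finite constant $\Lambda$ for which \eqref{lower exponent} holds, with $\Lambda$ in place of $K$, for this particular pair $v,g$. We must bound $\Lambda$.

Write $m=M_pg$ and fix $x,y\in X$. Multiplying $v$ and $g$ by the same positive number does not change $\Lambda$, so we may assume that $\max\{m(x),m(y)\}=1$. For $1\le i\le k$, the closed set $F_i=\{m\le2^i\}$ contains $x$ and $y$, and $v|_{F_i}$ is $2^i\Lambda$-Lipschitz. Extend this restriction to a $2^i\Lambda$-Lipschitz function on $X$ by McShane's formula
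\[
v_i(z)=\inf_{a\in F_i}\bigl(v(a)+2^i\Lambda\,d(a,z)\bigr).
\]
The average $w=\frac1k\sum_{i=1}^kv_i$ agrees with $v$ at $x$ and $y$. By Lemma~\ref{patch}, applied to each $v_i$, it has the upper gradient
\[
\rho=\frac1k\sum_{i=1}^k\bigl(g\chi_{F_i}+2^i\Lambda\chi_{X\setminus F_i}\bigr).
\]
Since $g\le m$ almost everywhere, summing a geometric series gives
\[
\rho\le2^k+\frac{2\Lambda}{k}\min\{m,2^k\}\quad\text{almost everywhere}.
\]
Let $B$ be a ball containing $x$ or $y$. Using $2^{k(q-p)}=2$ and then Lemma~\ref{local weak}, we find that
\[
\fint_B\min\{m,2^k\}^q\,d\mu\le2\fint_B\min\{m,2^k\}^p\,d\mu\le2+C\int_1^{2^k}\frac{dt}{t}\le Ck.
\]
Thus $M_q\rho\le2^k+Ck^{1/q-1}\Lambda$ at both $x$ and $y$, and \eqref{telescope}, applied to $w$, yields
\[
|v(x)-v(y)|=|w(x)-w(y)|\le C\bigl(2^k+k^{1/q-1}\Lambda\bigr)d(x,y).
\]
As $x$ and $y$ were arbitrary, $\Lambda\le C2^k+Ck^{1/q-1}\Lambda$. Since $q>1$, we may choose $k$ so that $Ck^{1/q-1}\le1/2$. Then $\Lambda\le C2^{k+1}$.
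\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof section}

Let $p$ and $K$ be as in Proposition~\ref{pointwise}. If $q=1$, then $p=1$. If $q>1$, then $Q-p$ exceeds the dimension of $E$, and so $\Hdim^{Q-p}(E)=0$. In both cases Section~\ref{cone section} applies. Denote by $h_n$ the function that Lemma~\ref{cover} provides for $\ep=2^{-n}$, $n\ge1$.

Suppose first that $Q=1$, so that $p=1$. The function $G=6\lip f+\sum_nh_n$ is in $L^1(X)=L^{1,1}(X)$. If $\gamma$ is a rectifiable path from $x$ to $y$, then Proposition~\ref{cones} gives
\[
d_Y(f(x),f(y))\le\int_\gamma G\,ds+2^{-n}\bigl(7\length(\gamma)+14\bigr)
\]
for every $n$. Hence $G$ is an upper gradient of $f$.

Now suppose that $Q>1$, so that $p<Q$. Define the Borel function
\[
G=6K\,M_p(\lip f)+K\limsup_{n\to\infty}M_ph_n.
\]
Apply Proposition~\ref{pointwise} to the functions given by Proposition~\ref{cones} with $\ep=2^{-n}$, and let $n\to\infty$. This shows that for all distinct $x,y\in X$,
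\begin{equation}\label{hajlasz}
d_Y(f(x),f(y))\le d(x,y)\bigl(G(x)+G(y)\bigr).
\end{equation}

We claim that $2G$ is an upper gradient of $f$. Let $\gamma\colon[0,L]\to X$ be parameterized by arc length, with $L>0$, and let $\delta=L/n$. For $0\le t\le\delta$, applying \eqref{hajlasz} to consecutive points $\gamma(t+j\delta)$ gives
\[
d_Y\bigl(f(\gamma(t)),f(\gamma(t+L-\delta))\bigr)\le2\delta\sum_{j=0}^{n-1}G(\gamma(t+j\delta)).
\]
The average of the right side over $t\in[0,\delta]$ is $2\int_\gamma G\,ds$. As $n\to\infty$, the left side tends to $d_Y(f(\gamma(0)),f(\gamma(L)))$ uniformly in $t$. This proves the claim.

It remains to estimate the norm of $G$. By \eqref{weak}, $\sum_n\mu(\{M_ph_n>t\})<\infty$ for each $t>0$. The Borel--Cantelli lemma therefore shows that $G=6KM_p(\lip f)$ almost everywhere. Write $\ell=\lip f$ and $a_j=\mu(\{\ell>2^j\})$. Since $M_p\ell\le2^i+M_p(\ell\chi_{\{\ell>2^i\}})$ and $\ell$ is finite almost everywhere, \eqref{weak} gives
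\[
\mu(\{M_p\ell>2^{i+1}\})\le C2^{-ip}\int_{\{\ell>2^i\}}\ell^p\,d\mu\le C\sum_{j\ge i}2^{(j-i)p}a_j.
\]
By the subadditivity of $s\mapsto s^{1/Q}$, and because $p<Q$,
\[
\|G\|_{Q,1}\le C\sum_{j\in\mathbb{Z}}2^ja_j^{1/Q}\sum_{i\le j}2^{-(j-i)(1-p/Q)}\le C\|\lip f\|_{Q,1}.
\]
Thus the upper gradient $2G$ belongs to $L^{Q,1}(X)$. \qed

\end{document}
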